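# Exact Restricted Isometry Thresholds for Iterative Hard Thresholding

Claude

*Autonomous unpublished manuscript*

**Abstract**

Iterative hard thresholding reconstructs a sparse signal from few linear observations by alternating a gradient step with a truncation to $s$ terms. Blumensath and Davies proved that it succeeds if the one-sided restricted isometry constant satisfies $\beta_{3s}<1/8$, and many weaker conditions have been found since. In this paper we determine how far such conditions can be relaxed. We establish the following.

- The original algorithm converges linearly, and is robust to noise and to inexact sparsity, whenever $\beta_{2s}<2/3$.
- For the usual constant, $\delta_{2s}<1/2$ suffices with step size $2/3$, and $\delta_{2s}<\sqrt2-1$ suffices with step size one. The best earlier condition of this order known to us is $\delta_{2s}<0.3568$.
- None of these numbers can be increased, even if the algorithm starts at zero. We find the exact thresholds for both $\delta_{2s}$ and $\delta_{3s}$ at every step size in $(0,1]$.
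- No constant step size improves on $\delta_{2s}<1/2$ or on $\delta_{3s}<(\sqrt5-1)/2$. The latter statement proves a conjecture of Zhao and Luo.

## I. Introduction

A signal with few significant coefficients can be reconstructed from far fewer observations than its dimension suggests. One of the cheapest ways to do so is iterative hard thresholding ($IHT_s$). Blumensath and Davies [1] showed that, under a restricted isometry condition, this algorithm comes within a constant factor of the unavoidable error after a logarithmic number of iterations. Since the condition determines which measurement systems are covered, much effort has gone into weakening it.

One line of work bounds the error after an iteration by the error before it. Foucart [2] reached $\delta_{3s}<1/\sqrt3$ in this way. Shen and Li [3] found the exact factor by which thresholding can enlarge an error. Zhao and Luo [4] obtained $\delta_{3s}<(\sqrt5-1)/2$ and conjectured that this is optimal. For the constant of order $2s$, which is the order that governs uniqueness of sparse solutions, Xie [5] obtained $\delta_{2s}<(\sqrt5-1)/(2\sqrt3)\approx0.3568$.

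A second line of work tracks the residual. Garg and Khandekar [6] proved linear convergence for $\delta_{2s}<1/3$ with step size $1/(1+\delta_{2s})$. Cartis and Thompson [7] treated convergence to a fixed point separately from the exclusion of wrong fixed points, and applied this to Gaussian matrices.

We use a similar separation, but we allow steps for which the residual can grow. The algorithm then still decreases an energy that depends on two consecutive iterates, so that the obstacles to recovery are wrong fixed points and cycles of length two. We compute when these obstacles first appear.

*A. Paper Overview*

Section II recalls the recovery problem and the restricted isometry property. Section III defines the algorithm and its energy. The main results are stated at the start of section IV and proved in the remainder of that section. Section V gives a stopping rule, section VI compares our conditions with earlier ones, and section VII describes their limits.

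*B. Notation*

Vectors and matrices are real or complex. $\Phi^T$ is the (hermitian) transpose, $\langle a,b\rangle=\mathrm{Re}\,a^Tb$, and $\|\cdot\|$ is the Euclidean norm or the induced operator norm. For an index set $\Gamma$, the vector $y_\Gamma$ agrees with $y$ on $\Gamma$ and vanishes elsewhere, and $\Phi_\Gamma$ consists of the columns indexed by $\Gamma$. A vector is $s$-sparse if it has at most $s$ non-zero entries. We write $y^s$ for a best $s$-term approximation of $y$ and $S$ for its support. The supports of $u$ and $v$ are $U$ and $V$.

## II. Sparsity and Compressed Sensing

*A. The Recovery Problem*

We observe $x=\Phi y+e$, where $\Phi$ is an $M\times N$ matrix and $e$ is noise. As in [1], the accuracy of an estimate of $y$ is measured against

$$\tilde\epsilon_s=\|y-y^s\|+\frac1{\sqrt s}\|y-y^s\|_1+\|e\|.$$

*B. The Restricted Isometry Property*

The restricted isometry constant $\delta_t$ is the smallest number such that

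$$(1-\delta_t)\|z\|^2\le\|\Phi z\|^2\le(1+\delta_t)\|z\|^2$$

for all $t$-sparse $z$. The paper [1] uses the one-sided form

$$(1-\beta_t)\|z\|^2\le\|\Phi z\|^2\le\|z\|^2. \tag{1}$$

A hypothesis on $\beta_t$ always includes both inequalities in (1).

Put $F=I-\Phi^T\Phi$. Its principal submatrices of order at most $t$ have norm at most $\delta_t$. Hence, if the supports of $b$ and $z$ together contain at most $t$ indices, then for every $\theta>0$

$$|\langle b,Fz\rangle|\le\delta_t\Big(\frac\theta2\|b\|^2+\frac1{2\theta}\|z\|^2\Big). \tag{2}$$

We need one result from the literature.

*Lemma 1 (Needell and Tropp, Proposition 3.5 in [8]):* If $\|\Phi z\|^2\le L\|z\|^2$ for all $s$-sparse $z$, then $\|\Phi z\|\le\sqrt L\,(\|z\|+\|z\|_1/\sqrt s)$ for all $z$.

For $L\ge1$ it follows that

$$x=\Phi y^s+\tilde e\quad\text{with}\quad\|\tilde e\|\le\sqrt L\,\tilde\epsilon_s. \tag{3}$$

## III. Iterative Hard Thresholding

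*A. Definition of the Algorithm*

Let $H_s$ keep $s$ entries of largest magnitude and set the others to zero, with ties broken arbitrarily. $IHT_s$ with step size $\mu>0$ is the iteration

$$y^{[0]}=0,\qquad y^{[n+1]}=H_s\big(a(y^{[n]})\big),\qquad a(v)=v+\mu\Phi^T(x-\Phi v).$$

The algorithm of [1] has $\mu=1$ and a matrix normalised as in (1). Using step size $\mu$ is the same as using step size one with $\sqrt\mu\,\Phi$ and $\sqrt\mu\,x$.

*B. An Energy for Consecutive Iterates*

Write $R(u)=\|x-\Phi u\|$ and define the symmetric function

$$\begin{aligned}C(u,v)&=\|u-v\|^2+2\mu\langle x-\Phi u,\,x-\Phi v\rangle\\&=\|u-v\|^2-\mu\|\Phi(u-v)\|^2+\mu R(u)^2+\mu R(v)^2.\end{aligned} \tag{4}$$

Energies of this type are classical for symmetric threshold networks with parallel updates, where they show that cycles have length at most two [9], [10]. We borrow the idea from there.

Expanding the square shows that $C(u,v)-\|u-a(v)\|^2$ does not depend on $u$. So $H_s(a(v))$ minimises $C(\cdot,v)$ over $s$-sparse vectors. For $s$-sparse $u$ and $v$, define the *gap* $\Delta(u,v)\ge0$ by

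$$\Delta(u,v)^2=C(u,v)-C(H_s(a(v)),v)=\|u-a(v)\|^2-\|H_s(a(v))-a(v)\|^2. \tag{5}$$

If $\mu\|\Phi z\|^2\le\|z\|^2$ for all $2s$-sparse $z$, then (4) and (5) give the descent inequality

$$\mu R(y^{[n+1]})^2\le\mu R(y^{[n]})^2-\Delta(y^{[n]},y^{[n]})^2. \tag{6}$$

*Lemma 2:* Let $u,v$ be $s$-sparse, $z=a(v)$ and $\Delta=\Delta(u,v)$. Then

$$\|(z-u)_U\|\le\Delta,\qquad\|(z-u)_{S\cup U}\|^2\le\Delta^2+\|z_{U\setminus S}\|^2. \tag{7}$$

Moreover, $z=u+q+\zeta$, where $q_U=0$, $\|q_S\|\le\|u_{U\setminus S}\|$ and $\|\zeta\|^2\le2\Delta^2$.

*Proof:* Every $s$-sparse $w$ satisfies $\|u-z\|^2-\|w-z\|^2\le\Delta^2$. The choices $w=z_U$ and $w=z_S$ give (7).

Put $b=\|u_{U\setminus S}\|$ and $\epsilon=\|(z-u)_U\|\le\Delta$. By (7),

$$\|z_{S\setminus U}\|^2\le\Delta^2-\epsilon^2+(b+\epsilon)^2\le(b+\Delta)^2.$$

Let $q$ vanish on $U$ and equal $z$ outside $S\cup U$. On $S\setminus U$, let $q$ be the projection of $z_{S\setminus U}$ onto the ball of radius $b$. The remainder $\zeta$ has norm at most $\Delta$ on each of $U$ and $S\setminus U$, and vanishes elsewhere. ∎

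## IV. Exact Thresholds for Iterative Hard Thresholding

*A. Digest: The Main Results*

We begin with the setting of [1].

*Theorem 1:* Let $x=\Phi y+e$ with $y$ arbitrary, let $\mu=1$, and suppose that $\beta=\beta_{2s}<2/3$. Put

$$\eta=1-\frac{3\beta}2,\qquad\rho=\Big(1-\frac{(1-\beta)(2-3\beta)^2}{4(1-\beta)^2+\beta^2}\Big)^{1/2}.$$

Then $\rho^2\le1-\eta^2$, and for every $k$

$$\|y-y^{[k]}\|\le\frac{\rho^k}{\sqrt{1-\beta}}\|y^s\|+\Big(1+\frac{\sqrt6}\eta\Big)\tilde\epsilon_s.$$

If $\tilde\epsilon_s>0$, the error is at most $(2+\sqrt6/\eta)\tilde\epsilon_s$ for all $k\ge2\eta^{-2}\ln(\sqrt3\|y^s\|/\tilde\epsilon_s)$.

The proof gives a little more for sparse signals.

*Corollary 1:* If in addition $y=y^s$, then

$$\|y^s-y^{[k]}\|\le\frac{\rho^k}{\sqrt{1-\beta}}\|y^s\|+\frac{\sqrt6}\eta\|e\|.$$

For general step sizes, define

$$\delta_{\rm f}(\mu)=\frac{\sqrt{1+4\mu^2}-1}{2\mu},\qquad\delta_{\rm c}(\mu)=\frac{\sqrt{\mu^2+6\mu+1}-\mu-1}{2\mu}.$$

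These are the solutions in $(0,1)$ of

$$\mu=\frac\delta{1-\delta^2}\qquad\text{and}\qquad\mu=\frac{1-\delta}{\delta(1+\delta)}, \tag{8}$$

respectively. The subscripts stand for fixed point and cycle. The function $\delta_{\rm f}$ increases, $\delta_{\rm c}$ decreases, and both equal $1/2$ at $\mu=2/3$.

*Theorem 2:* Let $x=\Phi y+e$ with $y$ arbitrary, and let $0<\mu\le1$. Suppose that

$$\text{(a)}\quad\delta_{2s}<\min\{\delta_{\rm f}(\mu),\delta_{\rm c}(\mu)\}\qquad\text{or}\qquad\text{(b)}\quad\delta_{3s}<\delta_{\rm f}(\mu).$$

Let $\eta>0$ be the difference between the two sides of the assumed inequality, and put $\rho=(1-\mu^2\eta^2/400)^{1/2}$. Then for every $k$

$$\|y-y^{[k]}\|\le8\rho^k\|y^s\|+\frac{111}{\eta\sqrt\mu}\,\tilde\epsilon_s.$$

If $\tilde\epsilon_s>0$, the error is at most $112\,\tilde\epsilon_s/(\eta\sqrt\mu)$ for all $k\ge800(\mu\eta)^{-2}\ln(8\|y^s\|/\tilde\epsilon_s)$.

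We say that $IHT_s$ *fails* for $\Phi$ if there is an $s$-sparse $y$ such that, with $x=\Phi y$ and $y^{[0]}=0$, we have $\inf_n\|y-y^{[n]}\|>0$ however ties are broken.

*Theorem 3:* In each of the following cases, for all sufficiently large $s$, there is a real matrix with the stated bound for which $IHT_s$ with step size $\mu$ fails.

- (a) $\delta_{2s}\le\delta$, for any given $\mu>0$ and $\delta>\min\{\delta_{\rm f}(\mu),\delta_{\rm c}(\mu)\}$.
- (b) $\delta_{3s}\le\delta$, for any given $\mu>0$ and $\delta>\delta_{\rm f}(\min\{\mu,1\})$.
- (c) $\beta_{3s}\le\beta$, for $\mu=1$ and any given $\beta>2/3$.

*B. Discussion of the Main Results*

Theorem 1 lowers the order of the hypothesis in [1] from $3s$ to $2s$ and raises the constant from $1/8$ to $2/3$. By Theorem 3(c), a return to order $3s$ would not allow a larger constant.

Theorems 2 and 3 match for every $\mu\le1$. The threshold for $\delta_{2s}$ is largest at $\mu=2/3$, where it equals $1/2$. This step size can be used without knowing $\delta_{2s}$. At $\mu=1$ the threshold is $\delta_{\rm c}(1)=\sqrt2-1$.

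The threshold for $\delta_{3s}$ at $\mu=1$ is $\delta_{\rm f}(1)=(\sqrt5-1)/2$. In this one case sufficiency is the theorem of [4], and Theorem 3(b) is the optimality conjectured in that paper.

*C. Derivation of the Error Bound in Theorem 1*

We show that the gap is large whenever the residual is well above the noise level. Deducing a linear rate from such a bound and a descent inequality is a standard device, see for example [11].

*Proof of Corollary 1:* Put $m=1-\beta$ and $\gamma=\beta/(2m)<1$, so that $\eta=m(1-\gamma)$ and $1/m=1+2\gamma$. Then

$$c:=1-\rho^2=\frac{m(1-\gamma)^2}{1+\gamma^2}\ge\eta^2.$$

Let $u=y^{[n]}$, $\Delta=\Delta(u,u)$ and $\Omega=S\cup U$. We claim that

$$R(u)^2\le\frac{\Delta^2}c+\frac{2\|e\|^2}{\eta^2}. \tag{9}$$

This is clear if $\Omega$ is empty. Otherwise, work with vectors indexed by $\Omega$ and set

$$G=\Phi_\Omega^T\Phi_\Omega,\qquad g=\Phi_\Omega^T(x-\Phi u),\qquad\nu=G^{-1}\Phi_\Omega^Te.$$

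Since $G^{-1}g=y^s-u+\nu$, on $\Omega$ we have

$$a(u)=u+g=y^s+\nu-\gamma g-\big(G^{-1}-(1+\gamma)I\big)g.$$

The eigenvalues of $G^{-1}$ lie in $[1,1+2\gamma]$, so the last term has norm at most $\gamma\|g\|$. Also $y^s$ vanishes on $U\setminus S$, and $\|g_U\|\le\Delta$ by (7). The second inequality in (7) and two uses of the Cauchy-Schwarz inequality give

$$\|g\|^2\le\Delta^2+\big(\gamma\|g\|+\gamma\Delta+\|\nu\|\big)^2\le\Delta^2+\gamma\|g\|^2+\frac{1+\gamma}{1-\gamma}\big(\gamma\Delta^2+\|\nu\|^2\big).$$

Rearranging,

$$(1-\gamma)^2\|g\|^2\le(1+\gamma^2)\Delta^2+(1+\gamma)\|\nu\|^2.$$

Let $P$ be the orthogonal projection onto the range of $\Phi_\Omega$. Then $\|g\|^2\ge m\|P(x-\Phi u)\|^2$ and $m\|\nu\|^2\le\|Pe\|^2$. Therefore

$$\|P(x-\Phi u)\|^2\le\Delta^2/c+2\|Pe\|^2/\eta^2.$$

Adding $\|(I-P)(x-\Phi u)\|^2=\|(I-P)e\|^2$ proves (9).

Write $R_n=R(y^{[n]})$ and $R_*=\sqrt2\|e\|/\eta$. By (6) and (9), $R_{n+1}^2\le\rho^2R_n^2+(1-\rho^2)R_*^2$. As $R_0\le\|y^s\|+R_*$, we get

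$$R_k^2\le\rho^{2k}(\|y^s\|+R_*)^2+(1-\rho^{2k})R_*^2\le(\rho^k\|y^s\|+R_*)^2.$$

To finish, use $\sqrt m\,\|y^s-y^{[k]}\|\le R_k+\|e\|$ and $(\sqrt2+\eta)^2\le2+4\eta=6m$. ∎

*Proof of the error bound in Theorem 1:* Apply Corollary 1 to (3) with $L=1$, and add $\|y-y^s\|\le\tilde\epsilon_s$. ∎

*D. Derivation of the Error Bound in Theorem 2*

Two iterates and the signal can occupy $3s$ indices. The next lemma controls $F$ on such a set through $\delta_{2s}$ alone.

*Lemma 3:* Let $W,T_0,T_1,T_2$ be disjoint sets such that $W$ together with any two of the $T_i$ has at most $2s$ elements. Let $z$ be supported on their union and $w$ on $W$. Write $z_i=z_{T_i}$ and $J=T_1\cup T_2$. For any $0<\delta\le1/2$ and $\lambda=(1-\delta)/2$,

$$\langle2\lambda w+\lambda z_0+z_J,Fz\rangle\le\delta_{2s}\Big[\lambda(\|w\|^2+\|z_W\|^2)+\frac{\lambda(1+\lambda)}{2\delta}\|z_0\|^2+\Big(\delta+\frac{1+\delta}{1-\delta}\Big)\|z_J\|^2\Big].$$

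*Proof:* Let $\alpha=\delta/\lambda$. With $b=w/\alpha+z_0/\alpha^2$ we have the identity

$$\langle b+z_J,Fz\rangle=\frac12\sum_{i=1}^2\langle b+2z_i,F(z_W+z_0+2z_i)\rangle-\langle z_1-z_2,F(z_1-z_2)\rangle.$$

Apply (2) with $\theta=\alpha$ in the sum and $\theta=1$ in the last term. This gives

$$\langle b+z_J,Fz\rangle\le\delta_{2s}\Big[\frac{\|w\|^2+\|z_W\|^2}{2\alpha}+\frac{1+\alpha^{-2}}{2\alpha}\|z_0\|^2+\Big(1+\alpha+\frac1\alpha\Big)\|z_J\|^2\Big]. \tag{10}$$

With $b'=w/(1+\alpha)$ we have a second identity,

$$\langle b'+z_J,Fz\rangle=\Big\langle b'+z_J,F\Big(\frac{z_W}{1+\alpha}+z_J\Big)\Big\rangle+\frac12\sum_{i=1}^2\Big\langle b'+2z_i,F\Big(\frac{\alpha z_W}{1+\alpha}+z_0\Big)\Big\rangle.$$

Apply (2) with $\theta=1$ in the first term and $\theta=\alpha$ in the sum. This gives

$$\langle b'+z_J,Fz\rangle\le\delta_{2s}\Big[\frac{\|w\|^2+\|z_W\|^2}{2(1+\alpha)}+\frac{\|z_0\|^2}{2\alpha}+(1+\alpha)\|z_J\|^2\Big]. \tag{11}$$

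Since $\delta\le1/2$, the number $t=\delta\alpha$ lies in $(0,1]$. Add $t$ times (10) to $1-t$ times (11). The lemma follows from

$$\frac t\alpha=\delta,\qquad\frac{1-t}{1+\alpha}=1-2\delta,\qquad\frac t{\alpha^2}=\lambda,\qquad1+\alpha=\frac{1+\delta}{1-\delta}.\qquad∎$$

The central step is to show that a pair with small gaps lies close to the signal.

*Lemma 4:* Let $x=\Phi y^s+e$. Let $u,v$ be $s$-sparse, $\Omega=S\cup U\cup V$ and $D^2=\Delta(u,v)^2+\Delta(v,u)^2$. Let $\eta>0$ and assume one of the following.

- (i) $0<\mu\le1$ and $\delta_{|\Omega|}\le\delta-\eta$, where $\delta=\delta_{\rm f}(\mu)$.
- (ii) $2/3\le\mu\le1$ and $\delta_{2s}\le\delta-\eta$, where $\delta=\delta_{\rm c}(\mu)$.

Then $h=2y^s-u-v$ and $d=u-v$ satisfy

$$Z^2:=\|h\|^2+\|d\|^2\le\frac{128}{\mu^2\eta^2}\big(D^2+\mu^2\|e\|^2\big).$$

*Proof:* By Lemma 2, $a(v)=u+q+\zeta$ and $a(u)=v+p+\zeta'$, where $q_U=0$, $p_V=0$, $\|\zeta\|^2+\|\zeta'\|^2\le2D^2$ and

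$$\sum_{i\in\Omega}\sigma_i\ge0,\qquad\sigma_i:=\begin{cases}|u_i|^2+|v_i|^2,&i\notin S,\\-|q_i|^2-|p_i|^2,&i\in S.\end{cases} \tag{12}$$

From here on, $F$ and all signal-space vectors are restricted to $\Omega$. Define

$$f=\mu h-q-p,\qquad g=(2-\mu)d+q-p. \tag{13}$$

Adding and subtracting the equations for $a(v)$ and $a(u)$ gives

$$f=\mu Fh+\xi,\qquad g=-\mu Fd+\xi', \tag{14}$$

where $\xi=\zeta+\zeta'-2\mu\Phi_\Omega^Te$ and $\xi'=\zeta'-\zeta$.

We have $\|\Phi_\Omega^Te\|^2\le3\|e\|^2$. This is immediate in case (i). In case (ii), split $\Omega$ into three sets of size at most $s$, and sum the bound $(1+\delta_{2s})\|e\|^2$ over the three pairwise unions. Thus $\Xi=(\|\xi\|^2+\|\xi'\|^2)^{1/2}$ satisfies

$$\Xi\le2D+2\sqrt3\,\mu\|e\|\le4\big(D^2+\mu^2\|e\|^2\big)^{1/2}.$$

It is therefore enough to prove that $\mu^2\eta^2Z^2\le8\Xi^2$.

Put $\gamma=\mu\delta$. We shall prove inequalities one coordinate at a time and omit the coordinate index. They involve quadratic forms with real coefficients, so real and imaginary parts can be treated separately, and we may take all entries to be real. Minimising over $r$ shows that

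$$(\ell r-w)^2-\gamma^2r^2\ge-\frac{\gamma^2w^2}{\ell^2-\gamma^2}\qquad\text{for }\ell>\gamma. \tag{15}$$

*Case (i).* By (8), $\mu^2-\gamma^2=\gamma$. We claim that in every coordinate

$$f^2+g^2-\gamma^2(h^2+d^2)\ge2\gamma\sigma. \tag{16}$$

On $S$, use (15) with $\ell=\mu$ and with $\ell=2-\mu\ge\mu$. The left side of (16) is at least $-\gamma(q+p)^2-\gamma(q-p)^2=2\gamma\sigma$.

Off $S$ we have $h=-u-v$ and $h^2+d^2=2\sigma$, so it suffices to show that $f^2+g^2\ge2\mu^2\sigma$.

- On $U\cap V$ this holds because $q=p=0$ and $2-\mu\ge\mu$.
- On $U\setminus V$ we have $v=q=0$, so $g-f=2u$ and $f^2+g^2\ge2u^2$.
- On $V\setminus U$ we have $u=p=0$, so $g+f=-2v$ and $f^2+g^2\ge2v^2$.

Summing (16) and using (12) and (14), we obtain

$$\mu\delta Z\le(\|f\|^2+\|g\|^2)^{1/2}\le\mu(\delta-\eta)Z+\Xi.$$

Hence $\mu\eta Z\le\Xi$.

*Case (ii).* Now $\sqrt2-1\le\delta\le1/2$ and $\gamma=(1-\delta)/(1+\delta)$. Let $T_0$, $T_1$, $T_2$ consist of the indices that lie only in $S$, only in $U$ and only in $V$, respectively. Let $W$ be the rest of $\Omega$. The unions of $W$ with two of the $T_i$ are $S\cup U$, $S\cup V$ and $U\cup V$, so Lemma 3 applies. With $J$ and $\lambda$ as in that lemma, put

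$$b=\frac{2\lambda}\delta f_W+\mu\lambda h_{T_0}+\mu h_J,\qquad b'=\frac1\delta g_W+\mu d_J.$$

Use Lemma 3 with $z=\mu h$ and $w=f_W/\delta$. Use (2) with $\theta=1$ for $b'$ and $\mu d$, which are supported on $W\cup J=U\cup V$. Since $\|h_J\|=\|d_J\|$, we obtain

$$\langle b,\mu Fh\rangle-\langle b',\mu Fd\rangle\le(\delta-\eta)Q, \tag{17}$$

where

$$\begin{aligned}Q={}&\lambda\Big(\frac{\|f_W\|^2}{\delta^2}+\mu^2\|h_W\|^2\Big)+\frac12\Big(\frac{\|g_W\|^2}{\delta^2}+\mu^2\|d_W\|^2\Big)\\&+\frac{\lambda(1+\lambda)}{2\delta}\mu^2\|h_{T_0}\|^2+\Big(1+\delta+\frac1\gamma\Big)\mu^2\|d_J\|^2.\end{aligned}$$

As $1/4\le\lambda\le1/2$, a comparison of coefficients shows that

$$\|b\|^2+\|b'\|^2\le2Q,\qquad\mu^2Z^2\le4Q. \tag{18}$$

We claim that each coordinate contributes at least $\gamma\sigma$ to $\langle b,f\rangle+\langle b',g\rangle-\delta Q$. There are four cases.

1) On $T_1$ we have $h=-u$, $d=u$ and $g-f=2u$. By (8), the contribution is
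$$2\mu u^2-\big(\mu^2\delta(1+\delta)+\mu\big)u^2=\gamma u^2=\gamma\sigma.$$
On $T_2$ we have $h=d=-v$ and $g+f=-2v$, and the same calculation applies.

2) On $T_0$, put $r=\mu h$. Since $\lambda/(1-\lambda)=\gamma$, the contribution is
$$\frac{\lambda(1-\lambda)}2r^2-\lambda r(q+p)\ge-\frac\gamma2(q+p)^2\ge\gamma\sigma.$$

3) On $W$, the contribution is
$$\frac{(1-\delta)(f^2-\gamma^2h^2)+(g^2-\gamma^2d^2)}{2\delta}. \tag{19}$$
An index in $W\setminus S$ lies in $U\cap V$, so $q=p=0$. Then (19) equals
$$\frac\gamma2\Big(\frac{1-\delta}\delta\Big)^3h^2+\frac{(2-\mu)^2-\gamma^2}{2\delta}d^2\ge\frac\gamma2(h^2+d^2)=\gamma\sigma,$$
where we used $\delta\le1/2$, $\mu\le1$ and $\gamma<1/2$.

4) An index in $W\cap S$ lies in $U$ or in $V$, so $qp=0$ and $(q\pm p)^2=-\sigma$. Use (15) with $\ell=\mu$ and with $\ell=2-\mu\ge1$, and note that $\gamma^2/(1-\gamma^2)=(1-\delta)^2/(4\delta)$. Then (19) is at least
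$$\frac\sigma{2\delta}\Big(\frac{\delta^2}{1+\delta}+\frac{(1-\delta)^2}{4\delta}\Big).$$
As $\sigma\le0$, we need the bracket to be at most $2\delta\gamma$. This is equivalent to
$$13\delta^3-9\delta^2-\delta+1\le0.$$
The cubic is convex on $[0.41,0.5]$, with values $-0.026927$ and $-0.125$ at the end points, so the inequality holds.

Summing over $\Omega$ and using (12), (14), (17) and (18), we find

$$\delta Q\le\langle b,f\rangle+\langle b',g\rangle\le(\delta-\eta)Q+\sqrt{2Q}\,\Xi.$$

Thus $\eta^2Q\le2\Xi^2$, and (18) gives $\mu^2\eta^2Z^2\le8\Xi^2$. ∎

*Proof of the error bound in Theorem 2:* First let $y=y^s$. Either hypothesis implies $\delta_{2s}<2/3$. Let $u,v$ be $s$-sparse, with $d$ and $Z$ as in Lemma 4.

Since $\|\Phi d\|^2\le2R(u)^2+2R(v)^2$, equation (4) gives $C(u,v)\ge\|d\|^2-\frac\mu2\|\Phi d\|^2\ge\|d\|^2/6$. Using (4) again,

$$\mu R(v)^2\le C(u,v)+\tfrac23\|d\|^2\le5C(u,v). \tag{20}$$

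In the other direction, $R(u)^2\le\frac{10}3\|y^s-u\|^2+2\|e\|^2$, the same holds for $v$, and $\|y^s-u\|^2+\|y^s-v\|^2=Z^2/2$. So $C(u,v)\le3Z^2+4\|e\|^2$. Whenever Lemma 4 applies, it therefore gives

$$D^2\ge(1-\rho^2)\,C(u,v)-\mu^2\|e\|^2. \tag{21}$$

We now choose a pair $(u,v)$ for each $n$ and write $C_n=C(u,v)$.

- Under (b), or under (a) with $\mu>2/3$, take $(u,v)=(y^{[n+1]},y^{[n]})$. Case (i) or case (ii) of Lemma 4 applies, respectively. Here $\Delta(u,v)=0$, and the symmetry of $C$ gives $\Delta(v,u)^2=C_n-C_{n+1}$.
- Under (a) with $\mu\le2/3$, take $u=v=y^{[n]}$. Then $|\Omega|\le2s$ and case (i) applies. Since $\mu(1+\delta_{2s})\le1$, inequality (6) gives $C_{n+1}\le C_n-D^2$.

For both choices, $C_0\le C(0,0)=2\mu\|x\|^2$, and (21) yields $C_{n+1}\le\rho^2C_n+\mu^2\|e\|^2$. Hence $C_k\le2\mu\rho^{2k}\|x\|^2+400\|e\|^2/\eta^2$. By (20),

$$R(y^{[k]})\le\sqrt{10}\,\rho^k\|x\|+\frac{\sqrt{2000}}{\eta\sqrt\mu}\|e\|.$$

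Now $\|x\|\le\sqrt{5/3}\,\|y^s\|+\|e\|$ and $\|y^s-y^{[k]}\|\le\sqrt3\,(R(y^{[k]})+\|e\|)$, so

$$\|y^s-y^{[k]}\|\le8\rho^k\|y^s\|+\frac{85}{\eta\sqrt\mu}\|e\|.$$

For general $y$, apply this to (3) with $L=5/3$ and add $\|y-y^s\|$. The result follows because $85\sqrt{5/3}+1<111$. ∎

*E. Derivation of the Iteration Counts*

In Theorem 1 we have $\rho^k/\sqrt{1-\beta}\le\sqrt3\exp(-k\eta^2/2)$. In Theorem 2 we have $\rho^k\le\exp(-k\mu^2\eta^2/800)$. For the stated values of $k$, the first term of each error bound is thus at most $\tilde\epsilon_s$. ∎

*F. Derivation of the Counterexamples*

Without noise, the iteration depends on $\Phi$ only through $G=\Phi^T\Phi$, and every positive definite $G$ arises in this way. We first construct small problems in which the iteration can get stuck. We then enlarge them so that it gets stuck when started at zero.

Fix $\mu>0$ and $0<\delta<1$ with $L:=\mu(1+\delta)<2$. Let $G_0$ be real and positive definite, let $y_0$ be $s_0$-sparse, and put $a_0(z)=z+\mu G_0(y_0-z)$. A pair $(u,v)$, possibly with $u=v$, is a *trap* if

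- $H_{s_0}(a_0(v))=u$ and $H_{s_0}(a_0(u))=v$, with the retained entries strictly larger in magnitude than the discarded ones;
- neither $U$ nor $V$ contains the support of $y_0$;
- the principal submatrix of $G_0$ on $U\cup V$ has its eigenvalues in $[1-\delta,1+\delta]$.

*Example 1:* Let $\delta>\delta_{\rm f}(\mu)$. Take $s_0=1$ and

$$G_0=\begin{pmatrix}1&\delta\\\delta&1\end{pmatrix},\qquad y_0=(1/\delta,0),\qquad u=v=(0,1).$$

Then $a_0(u)=(\mu(1-\delta^2)/\delta,\,1)$. The first entry lies in $(0,1)$ by (8), so this is a trap.

*Example 2:* Let $\delta_{\rm c}(\mu)<\delta<1/2$. Take $s_0=1$, $\chi=(1,-1,-1)^T$ and

$$G_0=(1+\delta)I-\delta\chi\chi^T,\quad y_0=\Big(\frac1{\mu\delta}-1,0,0\Big),\quad u=(0,1,0),\quad v=(0,0,1).$$

The eigenvalues of $G_0$ are $1+\delta$ and $1-2\delta>0$, and those of its $2\times2$ principal submatrices are $1\pm\delta$. We compute

$$a_0(u)=(1/\delta-L,\;2-L,\;1),\qquad a_0(v)=(1/\delta-L,\;1,\;2-L).$$

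By (8), $1<1/\delta-1<L<2<1/\delta$. So $1/\delta-L$ and $2-L$ lie in $(0,1)$, and this is a trap.

*Example 3:* Let $\mu>1$ and $\delta>1/\varphi$, where $\varphi=(1+\sqrt5)/2$. Take $s_0=2$, $r=\varphi/(2-\mu)$, $\alpha=(r+\varphi/\mu)/2$ and $y_0=(\alpha,\alpha,0,0)$. For $0<\tau<1$ put

$$u=(r,0,1,0),\quad v=(0,r,0,1),\quad q=(0,\tau,0,1-\mu),\quad p=(\tau,0,1-\mu,0).$$

With $h=2y_0-u-v$ and $d=u-v$, the vectors in (13) are

$$f=(\varphi-\tau,\varphi-\tau,-1,-1),\qquad g=(\varphi-\tau,\tau-\varphi,1,-1).$$

Both $\|\mu h\|^2$ and $\|\mu d\|^2$ are at least $2(\varphi^2+1)$. As $\tau\to1$, both $\|f\|^2$ and $\|g\|^2$ tend to $2(\varphi^2+1)/\varphi^2$. We can thus fix $\tau<1$ with $\|f\|\le\delta\|\mu h\|$ and $\|g\|\le\delta\|\mu d\|$.

The vectors $h,f$ lie in the plane $\{(a,a,b,b)\}$, and $d,g$ lie in its orthogonal complement. Taking a multiple of a reflection in each plane, we get a symmetric $F_0$ with $\|F_0\|\le\delta$, $\mu F_0h=f$ and $-\mu F_0d=g$. For $G_0=I-F_0$, these two equations say that $a_0(v)=u+q$ and $a_0(u)=v+p$. Since $r>1$ and $1<\mu<2$, this is a trap.

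To reach a trap from zero, we append large signal coefficients that are weakly coupled to the small problem. Their errors decay geometrically at different rates, and together they act like a single push at the first iteration.

*Lemma 5:* Given a trap, for every sufficiently large $j$ there are a matrix $B$ and a diagonal $j\times j$ matrix $\Lambda$, with diagonal entries in $[1-\delta,1+\delta]$, such that the following holds for all large $A$. Run $IHT_{s_0+j}$ from zero on the noiseless problem

$$G=\begin{pmatrix}G_0&B/A\\B^T/A&\Lambda\end{pmatrix},\qquad y=(y_0,A\mathbf 1).$$

Then in every iteration the last $j$ entries are larger in magnitude than all others. The other retained entries are indexed alternately by $U$ and $V$, and they are strictly larger in magnitude than the discarded ones. In particular, the algorithm fails.

*Proof:* Let $\mathcal I=[1-\mu(1+\delta),\,1-\mu(1-\delta)]$ and $\kappa=\max_{\omega\in\mathcal I}|\omega|<1$. Choose $\epsilon>0$ so small that changing $a_0(u)$ or $a_0(v)$ by at most $\epsilon+\|I-\mu G_0\|\epsilon/(1-\kappa)$ leaves the same $s_0$ entries strictly largest.

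The sequences $(\omega^n)_{n\ge0}$ with $\omega\in\mathcal I$ span a dense subspace of the space of null sequences with the supremum norm. Indeed, a summable sequence that annihilates them defines a power series that vanishes on $\mathcal I$, so it is zero, and the Hahn-Banach theorem applies.

Approximating $(1,0,0,\dots)$ in this way, we find $\omega_1,\dots,\omega_j\in\mathcal I$ and multiples $b_1,\dots,b_j$ of $a_0(v)-a_0(0)$ with the following property. The vector $\mu\sum_i\omega_i^nb_i$ is within $\epsilon/2$ of $a_0(v)-a_0(0)$ for $n=0$, and within $\epsilon/2$ of zero for all $n\ge1$. We can increase $j$ by adding terms with $b_i=0$. Let $B$ have columns $b_i$, and let $I-\mu\Lambda=\mathrm{diag}(\omega_i)$. For large $A$, the matrix $G$ is positive definite.

Write $y^{[n]}=(z_n,A(\mathbf 1-t_n))$, so that $z_0=0$ and $t_0=\mathbf 1$. The upper block of $a(y^{[n]})$ is $a_0(z_n)+\mu Bt_n$. The lower block is $A(\mathbf 1-t'_{n+1})$, where

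$$t'_{n+1}=(I-\mu\Lambda)t_n-\mu A^{-2}B^T(y_0-z_n). \tag{22}$$

Let $w_n=u$ for odd $n$ and $w_n=v$ for even $n$. We show by induction that, for $n\ge1$, we have $t_n=t'_n$, the vector $z_n$ has the support of $w_n$, and $\|z_n-w_n\|\le\epsilon/(1-\kappa)$.

Let $n\ge0$ and assume this for the indices $1,\dots,n$. Then $z_0,\dots,z_n$ are bounded independently of $n$ and $A$. By (22) and $\kappa<1$, the vectors $t_n$ and $t'_{n+1}$ differ from $(\omega_i^n)_i$ and $(\omega_i^{n+1})_i$ by $O(A^{-2})$, uniformly in $n$. For $A$ above a bound that does not depend on $n$, we conclude the following.

- The upper block is within $\epsilon$ of $a_0(v)$ if $n=0$, and within $\epsilon$ of $a_0(z_n)$ if $n\ge1$.
- The entries of the lower block are at least $A(1-\kappa)/2$ and exceed all entries of the upper block in magnitude.

By the choice of $\epsilon$, thresholding keeps the lower block and the support of $w_{n+1}$. For $n=0$ we get $\|z_1-w_1\|\le\epsilon$. For $n\ge1$, the submatrix of $I-\mu G_0$ on $U\cup V$ has norm at most $\kappa$, so

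$$\|z_{n+1}-w_{n+1}\|\le\kappa\|z_n-w_n\|+\epsilon\le\epsilon/(1-\kappa).$$

This completes the induction. Every iterate vanishes at some non-zero entry of $y_0$, so the error stays bounded away from zero. ∎

*Proof of Theorem 3:* In (a) and (b), call the given bound $\bar\delta$. Choose $\delta<1$ strictly between the threshold and $\bar\delta$. In (a) with $\mu>2/3$ the threshold is $\delta_{\rm c}(\mu)<1/2$, and we also require $\delta<1/2$.

If $L=\mu(1+\delta)\ge2$, take $G=(1+\delta)I$ and any non-zero $s$-sparse $y$. Then $y-y^{[n]}=(1-L)^ny$, and the algorithm fails. So assume $L<2$.

For (b), apply Lemma 5 with $j=s-s_0$ to Example 1 if $\mu\le1$, and to Example 3 if $\mu>1$. All eigenvalues of $G$ are within $\delta+\|B\|/A$ of one. For large $A$, the restricted isometry constants of every order are therefore at most $\bar\delta$. This also proves (a) for $\mu\le2/3$.

For (a) with $\mu>2/3$, apply Lemma 5 to Example 2, and fix $j$ and a large $A$ with $\delta+\|B\|/A<\bar\delta$. Let $s=k+j$. Let $E$ be the isometry that replaces each of the first three entries of a vector by $k$ copies of that entry divided by $\sqrt k$, and keeps the last $j$ entries. Consider the $s$-sparse signal $Ey$ and the positive definite matrix

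$$G'=EGE^T+(1+\delta)(I-EE^T).$$

We have $G'E=EG$. By the ordering of the entries in Lemma 5, the iterates of $IHT_s$ for this problem are $Ey^{[n]}$, so the algorithm fails.

The upper $3k\times3k$ block of $G'$ is $(1+\delta)I-(\delta/k)\tilde\chi\tilde\chi^T$, where $\tilde\chi$ has entries $\pm1$. Its principal submatrices of order at most $2s$ have eigenvalues in $[1+\delta-2s\delta/k,\,1+\delta]$. The lower block is $\Lambda$, and the off-diagonal part has norm $\|B\|/A$. Hence

$$\delta_{2s}\le\delta+2j\delta/k+\|B\|/A,$$

which is at most $\bar\delta$ for all large $k$.

For (c) we may assume $\beta<1$. Apply (b) with step size $\mu'=1-\beta/2<2/3$ and bound $\bar\delta=\beta/(2-\beta)>1/2$, and multiply the resulting matrix by $\sqrt{\mu'}$. Since $\mu'(1+\bar\delta)=1$ and $\mu'(1-\bar\delta)=1-\beta$, the new matrix has $\beta_{3s}\le\beta$, and the algorithm with step size one fails for it. ∎

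These matrices are square, but this is inessential. One can take the direct sum with any matrix that obeys the same restricted isometry bound, and extend $y$ by zeros. The new entries stay zero throughout the iteration, and $M/N$ can be made arbitrarily small.

## V. When to Stop

Inequality (9) gives a stopping rule that does not require the noise level to be known.

*Lemma 6:* In the setting of Theorem 1, if $R(y^{[n+1]})^2\ge(1-\eta^2/2)R(y^{[n]})^2$, then $\|y-y^{[n]}\|\le7\tilde\epsilon_s/\eta$.

*Proof:* By (6), the gap $\Delta=\Delta(y^{[n]},y^{[n]})$ satisfies $\Delta^2\le\eta^2R(y^{[n]})^2/2$. Apply (9) to (3), with $c\ge\eta^2$, to get $R(y^{[n]})\le2\tilde\epsilon_s/\eta$. Then

$$\|y-y^{[n]}\|\le\tilde\epsilon_s+\sqrt3\big(R(y^{[n]})+\tilde\epsilon_s\big)\le7\tilde\epsilon_s/\eta.\qquad∎$$

Until the test is met, each iteration reduces the squared residual by at least the factor $1-\eta^2/2$.

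## VI. Comparison to Earlier Guarantees

The table lists the best earlier conditions known to us next to the thresholds proved here.

| Setting | Earlier sufficient condition | Exact threshold |
|---|---|---|
| Normalisation (1), $\mu=1$ | $\beta_{2s}<1/2$ [6], or $\beta_{3s}<0.618$ [4], [12] | $\beta_{2s}<2/3$ |
| Order $2s$, $\mu=1$ | $\delta_{2s}<0.3568$ [5] | $\delta_{2s}<\sqrt2-1\approx0.4142$ |
| Order $2s$, best constant step | $\delta_{2s}<0.3568$ [5] | $\delta_{2s}<1/2$ |
| Order $3s$, $\mu<1$ | $\delta_{3s}<1-\varphi^{-2}/\mu$ [12] | $\delta_{3s}<\delta_{\rm f}(\mu)$ |
| Order $3s$, best constant step | $\delta_{3s}<1/\varphi$ [4] | the same, now proved optimal |

In the first row we have rescaled the cited results to the form (1). Each of those two conditions implies ours. In the fourth row the improvement is strict for every $\mu<1$, because $\mu(1-\delta_{\rm f})=\delta_{\rm f}/(1+\delta_{\rm f})<\varphi^{-2}$.

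The weaker hypothesis of Theorem 1 does not spoil the constants of [1]. At $\beta=1/8$ it gives the bound $1.07\cdot2^{-k}\|y^s\|+4.02\,\tilde\epsilon_s$, where [1] has $2^{-k}\|y^s\|+5\tilde\epsilon_s$.

Two related results involve the same numbers in other settings. Traonmilin, Aujol and Guennec [13] obtain the value $1/\varphi$ for a constant defined on $2s$-sparse vectors $z$. Their constant bounds the norm of $(I-\mu\Phi^T\Phi)z$ over all $N$ coordinates. This is a stronger requirement than a bound on $\delta_{2s}$, so there is no conflict with Theorem 3. The value $1/2$ is also known as a threshold for spurious second-order critical points in factorised low-rank matrix recovery, see [14] and the references there. The linear convergence result in [14] for the matrix analogue of $IHT_s$ assumes a constant below $1/3$.

## VII. What the Thresholds Do Not Say

The thresholds are exact for guarantees that hold for all $s$, all matrices with the given constant and all signals. We make no claim when the constant equals the threshold. The counterexamples are specially built and have coefficients of very different sizes, so they do not predict the behaviour on typical signals or random matrices.

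For $\mu>1$ we have shown that the thresholds are no larger than at $\mu=1$, but we have not computed them. Variable step sizes, and thresholding to more than $s$ terms, are not covered by Theorem 3. We have not optimised the constants in Theorem 2, and the one-step bounds of [4], [5] and [12] can give better rates where they apply.

## VIII. Conclusion

We return to the four claims of the abstract.

- The original algorithm. An error of order $\tilde\epsilon_s$ is reached in a logarithmic number of iterations under $\beta_{2s}<2/3$ (Theorem 1).
- The usual constant. The same holds under $\delta_{2s}<1/2$ for $\mu=2/3$, and under $\delta_{2s}<\sqrt2-1$ for $\mu=1$ (Theorem 2).
- Exactness. For every $\mu\le1$, the thresholds are $\min\{\delta_{\rm f}(\mu),\delta_{\rm c}(\mu)\}$ at order $2s$ and $\delta_{\rm f}(\mu)$ at order $3s$ (Theorems 2 and 3).
- Other step sizes. No constant step size admits a bound larger than $1/2$ at order $2s$, or larger than $(\sqrt5-1)/2$ at order $3s$ (Theorem 3).

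Larger admissible values of these constants therefore require a change to the algorithm or further assumptions on the problem.
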